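# Quantum random access memory with heralded cancellation of arbitrary errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual-rail encodings let a quantum random access memory (QRAM) detect excitation loss, but dephasing goes undetected and limits the heralded fidelity at first order. We remove this limit without changing the routers or the stored data. A small protected register sends the address through the noisy memory an odd number of times, in superposition, and heralds on an interference measurement. With $2d+1$ queries, arbitrary faults in any $d$ of them cancel exactly. For the transmon-controlled phonon tree with $2^n$ cells, routing time $t$ and dephasing time $T_\phi$, the heralded infidelity falls from order $n^2t/T_\phi$ to $(Cn^2t/T_\phi)^{d+1}$. For any device with a fixed small query error $p$, infidelity $\epsilon$ requires only $O(\log(1/\epsilon))$ queries, whereas error filtration uses of order $1/\epsilon$. The heralding probability is $\epsilon^{O(p)}$, and we prove that this exponent is optimal up to a constant for large memories. As a consequence, the number of device calls in fault-tolerant QRAM by distillation and teleportation drops from $\mathrm{poly}(n)/\epsilon$ to $\mathrm{poly}(n)\log^3(1/\epsilon)$.

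*Introduction*—A QRAM gives a quantum computer coherent access to a table of $N=2^n$ classical bits $D_j$ [1]. We write a query in phase form,

$$U|x\rangle=s_x|x\rangle,\qquad x=(j,b),\qquad s_x=(-1)^{bD_j},$$

where $j$ is the address and $b$ is the bus bit. Hadamard gates on the bus turn this into the usual readout. In the bucket-brigade architecture, the query infidelity grows only polynomially in $n$ [2], and dual-rail encodings make the dominant loss errors detectable [3].

Wang, Qiao, Cleland and Jiang [4] proposed a compact implementation in which transmons route itinerant phonons, with a hybrid dual-rail encoding that needs no extra routers. Their heralded infidelity is about $2n^2t/T_2$. It is first order in the transmon dephasing rate, because a phase error conserves the excitation number and so passes the loss check.

Several methods go beyond loss detection. The routers can be encoded [5,6], at the cost of active error correction throughout the tree. Error filtration [7,8] and related schemes [9] leave the device unchanged, but $T$ calls reduce the first-order error only by a factor of order $T$. The same scaling is optimal for purifying an unknown qubit unitary [10]. Distillation and teleportation [11] gives deterministic queries with $\mathrm{poly}(n)/\epsilon$ calls to a reloadable memory. Oracle distillation [12] is deterministic and logarithmic in $1/\epsilon$, but it uses $N^{\gamma}$ calls for a constant $\gamma>0$ and assumes low-weight noise on the address qubits.

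Here we show that heralding can cancel errors of every type, to any order, with a number of calls independent of $N$. The reason is that $U^k=U$ for odd $k$, while the noise accumulates with $k$. Zero-noise extrapolation [13,14] uses this fact to correct expectation values, including those of QRAM circuits [15]. We carry out the extrapolation on amplitudes, using a linear combination of operations [16], so the output is a quantum state. As in Refs. [8,11,12], we assume a protected register, whose size here is linear in $n$ and $T$.

*Active and idle shots*—The register holds the input $x$ throughout the protocol. We call one run of the noisy QRAM a *shot*. In an *active* shot, the register copies $x$ into a probe of $n+1$ qubits by CNOT gates, the probe passes through the QRAM, and the CNOT gates are repeated. In an *idle* shot, labeled $\circ$, the QRAM runs with the probe in $|0\cdots0\rangle$. We may herald on the probe returning to $|0\cdots0\rangle$, which detects loss, or simply discard it. The probe and tree are reset between shots.

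The register acts only as a control, so all errors are diagonal in $x$ (a similar reduction appears in Ref. [12]). An active shot acts as $\sum_x|x\rangle\langle x|\otimes K_x$ and an idle shot as $\mathbb 1\otimes K_\circ$. The operators $K$ act on the environment and include any heralding projections. We call a shot *faultless* if $K_x=a\,s_xK_\circ$ for all $x$, where $a\in(0,1]$ is a known attenuation.

If each shot has its own environment, the operators $K_x,K_\circ$ become unnormalized environment states $e_x,e_\circ$. With $\delta_x=s_xe_x/a-e_\circ$, we say that the shot has *noise strength* $p$ if, for all $x$,

$$|\langle e_\circ|\delta_x\rangle|\le p\,\|e_\circ\|^2,\qquad \|\delta_x\|^2\le 2p\,\|e_\circ\|^2. \tag{1}$$

Every channel within diamond-norm distance $p$ of the ideal query gives a shot of strength $p$ with $a=\|e_\circ\|=1$ (Appendix A). The model therefore covers dephasing, thermal excitation, wave packet distortion and coherent errors.

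*Error cancellation*—Consider three shots with $a=1$. Prepare a control in the equal superposition of four schedules: only shot 1 is active, only shot 2, only shot 3, or all three. Afterward, project onto the same superposition with the last sign reversed. If an active shot $i$ multiplies the amplitude of $x$ by $z_i$, the accepted amplitude is

$$\tfrac14\,(z_1+z_2+z_3-z_1z_2z_3).$$

When two of the $z_i$ equal $s_x$, this is $s_x/2$ whatever the third may be. The interference takes a majority vote without revealing the address.

In general, choose a real odd polynomial $f(z)=\sum_kc_kz^k$ of degree $T$ with

$$f(z)=1+O\big((z-1)^{d+1}\big), \tag{2}$$

and define

$$\Lambda=\sum_k|c_k|a^{-k},\qquad \Lambda_1=\sum_k|c_k|,\qquad w_S=c_{|S|}\Big/\binom{T}{|S|}$$

for subsets $S$ of the $T$ shots. The protocol has three steps.

1. Prepare $T$ control qubits in $\sum_S\sqrt{|w_S|a^{-|S|}/\Lambda}\,|S\rangle$. This symmetric state takes $O(T^2)$ gates [17].
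2. Run $T$ shots, with shot $i$ active if $i\in S$ and idle otherwise.
3. Accept if the controls are found in $\sum_S\mathrm{sgn}(w_S)\sqrt{|w_S|a^{-|S|}/\Lambda}\,|S\rangle$.

The choice $f(z)=z$, spread over $T$ shots, is error filtration. The three-shot example is $f(z)=(3z-z^3)/2$.

**Theorem 1.** *Let the input be arbitrary, possibly entangled with a reference.*

*(i) If at most $d$ shots are faulty, the accepted operation is exactly $U$. The faults may be arbitrary and may share an environment.*

*(ii) Suppose that the shots have separate environments and strength $p$, with $12pT\le d+1$. They need not be identical. Put*

$$\xi=2\Lambda_1\left(\frac{3e\,pT}{d+1}\right)^{(d+1)/2}. \tag{3}$$

*If $\xi<1$, the heralded fidelity $F$ and heralding probability $P$ satisfy*

$$1-F\le\xi^2,\qquad P\ge P_\circ\,(1-\xi)^2/\Lambda^2,$$

*where $P_\circ$ is the probability that $T$ idle shots pass their checks.*

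The proof is in Appendix A. Appendix B gives two useful families of polynomials. The first uses few shots:

$$T=2d+1,\qquad \Lambda_1\le2^{d+1}. \tag{4}$$

The second keeps $\Lambda_1$ bounded at every order. For any integer $L\ge1$,

$$T=2Ld^2+1,\qquad \Lambda_1\le\cosh\frac{\pi}{\sqrt{2L}}<5. \tag{5}$$

Without loss, $O(d^2)$ shots thus cancel $d$ faults with constant heralding probability.

*Heralding rate and fidelity with phonon routing*—We apply the protocol to the tree of Ref. [4], with the register serving as the rail that stays outside the tree. An idle shot then contains no excitations, so it suffers neither loss nor dephasing, and $P_\circ=1$. In the loss and dephasing model of Ref. [4], a shot lasts $\tau=2(2n-1)t$ and has (Appendix C)

$$p\le\frac{\theta}{T_\phi},\qquad \eta\equiv a^2=\exp\left[-\frac{n(n+1)t}{T_{1,m}}-\frac{\theta}{T_{1,q}}\right],\qquad \theta=(n+1)(3n-2)t. \tag{6}$$

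Here $T_{1,m}$ and $T_{1,q}$ are the phonon and transmon lifetimes, and $T_\phi$ is the transmon pure dephasing time. For $\theta/T_\phi\le1/24$, Eqs. (3) and (4) give

$$1-F\le4\left(\frac{66\,\theta}{T_\phi}\right)^{d+1},\qquad P\ge\frac{(1-\xi)^2\,\eta^{2d+1}}{4^{d+1}}, \tag{7}$$

whenever $\xi<1$. The first-order dephasing limit is replaced by one of any desired order, on the same routers.

For three shots the constants are much better. With $\sigma^2=1-e^{-2\theta/T_\phi}$, every input satisfies

$$1-F\le\tfrac34\sigma^4+\tfrac14\sigma^6+\sigma^8,\qquad P\approx\frac{4\eta^3}{(1+3\eta)^2}. \tag{8}$$

As an illustration, take $n=4$, $t=350$ ns and $T_\phi=1$ ms. A single heralded shot has infidelity $8.7\times10^{-3}$ on the equal superposition of the all-zero and all-one inputs. Three shots give at most $9\times10^{-4}$ on every input.

The price is the factor $\eta^3$. Ignoring register and reset times, the heralding rate $P/3\tau$ is about 7 kHz for $T_{1,q}=100$ μs and $T_{1,m}=20$ μs. It is only about 4 Hz for $T_{1,m}=2$ μs. The method is therefore most useful once phonon loss per query is moderate.

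*Optimal heralding probability*—We now count every imperfection, including loss, as part of $p$, and ask how much heralding probability a given infidelity must cost.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For $0<\epsilon\le p\le1/2000$, some choice of $f$ with $T\le Cp^{-1}\ln(1/\epsilon)$ achieves*

$$1-F\le\epsilon,\qquad P\ge\epsilon^{Cp}$$

*for all shots of strength $p$ with $a=\|e_\circ\|=1$.*

For the converse, we allow any adaptive protocol with noiseless ancillas, gates and measurements, whose only access to the table is through at most $T$ calls to the device. It must accept with probability at least $P$ and have heralded infidelity at most $\epsilon$, for every table and every input. We consider devices acting as $|j,b\rangle\mapsto z_j^{\,b}|j,b\rangle$, with two kinds of noise, both of strength $p$.

- **(a) Unknown static phases.** Here $z_j=(-1)^{D_j}e^{i\vartheta_j}$, and the protocol must work for all $|\vartheta_j|\le p/2$. Set $\omega=p/2\pi$.
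- **(b) Known dephasing.** In each call, each $z_j$ equals $(-1)^{D_j}$ with its sign flipped independently with probability $p/2$. Set $\omega=2p/\ln(4T)$.

**Theorem 3.** *For $0<p\le1/4$ and $1\le T\le\epsilon N$, every such protocol obeys*

$$P\le(1-\omega)^{-2}\left(\frac{25\,\epsilon}{\omega^2}\right)^{\omega}+2\epsilon. \tag{9}$$

*In case (a), with $p\le1/2000$ and $\epsilon\le p^8$, this implies $P\le\epsilon^{p/8\pi}$.*

The proofs are in Appendices B and D. For large memories, the best heralding probability against unknown noise of strength $p$ is thus $\epsilon^{\Theta(p)}$. Even for known dephasing, the exponent can improve by at most a factor of order $\ln T$ as $\epsilon\to0$. Heralding therefore cannot be dispensed with in this setting, in keeping with the fragility of search with a faulty oracle [18].

*Fault-tolerant queries*—A failed herald is harmless when the query is used to prepare a resource state offline. Dalzell *et al.* [11] consider a reloadable device with dataset-independent noise and fidelity at least $1/\mathrm{poly}(n)$. They prove that a logical query with diamond error $p$ can be implemented with $\mathrm{poly}(n)/p$ device calls, $\mathrm{poly}(n,1/p)$ logical gates and $2^n\mathrm{poly}(n,1/p)$ classical operations. The factor $1/p$ comes from purifying copies of a resource state. Using their logical query at modest accuracy as our shot improves this dependence exponentially (Appendix E).

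**Corollary.** *Under the assumptions of Ref. [11], a logical query with diamond error $\epsilon\le1/2$ can be implemented without postselection using an expected $\mathrm{poly}(n)\log^3(1/\epsilon)$ device calls. The expected numbers of logical gates and classical operations are $\mathrm{poly}(n,\log(1/\epsilon))$ and $2^n\mathrm{poly}(n,\log(1/\epsilon))$.*

An algorithm with $Q$ queries needs $\epsilon\sim1/Q$, so its number of device calls falls from quadratic to nearly linear in $Q$. There is no conflict with Theorem 3, because this protocol rewrites the table.

*Discussion*—We have shown that the errors missed by dual-rail detection can be cancelled to any order from outside the tree, and we have determined the heralding cost up to a constant in the exponent. Error correction is needed only on $O(n+T)$ register qubits, rather than on $O(N)$ routers. A total logical error probability $q$ in the register changes the heralded infidelity by $O(q/P)$.

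The method relies on $U^2=\mathbb 1$ with $U$ diagonal, so it applies to classical data and to Boolean oracles, but not directly to quantum data. Its constants have not been optimized, and the figures above are evaluations of our formulas rather than simulations. It remains open whether the loss penalty $\eta^{2d+1}$ can be reduced by using the structure of the tree, and whether the factor $\ln T$ allowed for known dephasing can be attained.

## Appendix A: Error cancellation

### 1. Exact cancellation

Write $K_x^{(i)}=a\,s_x(K_\circ^{(i)}+\Delta_x^{(i)})$ for shot $i$. The control preparation and projection give schedule $S$ the weight $w_Sa^{-|S|}/\Lambda$. Only odd $|S|$ occur, so the factors $(as_x)^{|S|}a^{-|S|}$ all equal $s_x$. The accepted operator on the environment, for input $x$, is

$$\frac{s_x}{\Lambda}\sum_Sw_S\prod_{i\in S}\big(K_\circ^{(i)}+\Delta_x^{(i)}\big)\prod_{i\notin S}K_\circ^{(i)}=\frac{s_x}{\Lambda}\sum_B\gamma_{|B|}\prod_{i\in B}\Delta_x^{(i)}\prod_{i\notin B}K_\circ^{(i)}, \tag{A1}$$

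with all factors in time order. For $|B|=r$,

$$\gamma_r=\sum_{S\supseteq B}w_S=\sum_kc_k\frac{\binom kr}{\binom Tr}=\frac{f^{(r)}(1)}{r!\binom Tr}.$$

Hence $|\gamma_r|\le\Lambda_1$. By Eq. (2), $\gamma_0=1$ and $\gamma_1=\dots=\gamma_d=0$.

A faultless shot has $\Delta_x^{(i)}=0$. With at most $d$ faulty shots, only $B=\emptyset$ survives in Eq. (A1). The result is $s_x$ times an operator independent of $x$, which proves Theorem 1(i).

### 2. Fidelity and heralding probability

Divide the states of shot $i$ by $\|e_\circ^{(i)}\|$, which extracts the overall factor $\sqrt{P_\circ}$. Equation (A1) becomes

$$\frac{s_x\sqrt{P_\circ}}{\Lambda}\,(E+R_x),\qquad E=\bigotimes_ie_\circ^{(i)},\qquad R_x=\sum_{r\ge m}\gamma_rW_r.$$

Here $m=d+1$, and $W_r$ is the coefficient of $y^r$ in $\bigotimes_i(e_\circ^{(i)}+y\,\delta_x^{(i)})$.

For $|y|=\rho\ge2$, Eq. (1) gives

$$\|e_\circ^{(i)}+y\,\delta_x^{(i)}\|^2\le1+2p\rho+2p\rho^2\le e^{3p\rho^2}.$$

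Cauchy's estimate then gives $\|W_r\|\le\rho^{-r}e^{3pT\rho^2/2}$. Choose $\rho^2=m/(3pT)$, which is at least 4 by hypothesis. Summing the geometric series,

$$\|R_x\|\le2\Lambda_1\rho^{-m}e^{m/2}=\xi.$$

Different $x$ are orthogonal in the register. For any input $|\psi\rangle$, the accepted state is therefore $\sqrt{P_\circ}/\Lambda$ times $U|\psi\rangle\otimes E+R$, with $\|R\|\le\xi$. This gives the bound on $P$.

The unit vector $U|\psi\rangle\otimes E$ lies within distance $\xi$ of the line spanned by the accepted state. Their squared overlap after normalization is thus at least $1-\xi^2$. Tracing out the environment cannot lower the fidelity, which proves Theorem 1(ii).

### 3. General channels

Let the device be a channel $\mathcal N$ with isometric dilation $V$ and $\|\mathcal N-\mathcal U\|_\diamond\le p$, where $\mathcal U$ is the ideal query. Count the discarded probe as part of the environment. Then $e_x=X^xV|x\rangle$ and $e_\circ=e_0$ are unit vectors, where $X^x$ flips the bits set in $x$. We have

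$$\langle e_\circ|e_x\rangle=\mathrm{Tr}\big[X^x\mathcal N(|x\rangle\langle0|)\big].$$

For $\mathcal U$ this trace equals $s_x$, so $|\langle e_\circ|\delta_x\rangle|\le p$. Also $\|\delta_x\|^2=-2\,\mathrm{Re}\langle e_\circ|\delta_x\rangle\le2p$, which is Eq. (1). Errors in transferring the probe between the register and the device are included in $\mathcal N$.

## Appendix B: Choice of weights

### 1. Consecutive odd powers

Take

$$M_d(z)=\frac{\int_0^z(1-v^2)^d\,dv}{\int_0^1(1-v^2)^d\,dv}.$$

This polynomial is odd, has degree $2d+1$ and satisfies Eq. (2). Its coefficient norm is

$$\Lambda_1=\frac{\int_0^1(1+v^2)^d\,dv}{\int_0^1(1-v^2)^d\,dv}\le\frac{\int_0^1(1+v)^d\,dv}{\int_0^1(1-v)^d\,dv}<2^{d+1},$$

which is Eq. (4).

### 2. Quadratically spaced powers

Quadratic spacing is familiar from dual polynomials for the OR function [19], and related nodes give well-conditioned multiproduct formulas [20]. Take the odd integers $k_l=1+2Ll^2$ for $l=0,\dots,d$, and the Lagrange weights

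$$c_{k_l}=\prod_{h\ne l}\frac{k_h}{k_h-k_l}.$$

Then $\sum_lc_{k_l}q(k_l)=q(0)$ for every polynomial $q$ of degree at most $d$. Taking $q(k)=\binom kr$ for $r\le d$ gives Eq. (2).

Put $\chi=\pi/\sqrt{2L}$. The product formula for $\sinh$ gives

$$c_1=\prod_{h=1}^d\Big(1+\frac1{2Lh^2}\Big)\le\frac{\sinh\chi}{\chi}.$$

For $l\ge1$ we have $\prod_{h\ne l}|h^2-l^2|=(d-l)!\,(d+l)!/2$, where $h$ runs from $0$ to $d$. Hence

$$|c_{k_l}|=\frac{2c_1}{k_l}\,\frac{(d!)^2}{(d-l)!\,(d+l)!}\le\frac{2c_1}{k_l}.$$

Since $1+2\sum_{l\ge1}(1+2Ll^2)^{-1}=\chi\coth\chi$, we obtain $\Lambda_1\le\cosh\chi$, which is Eq. (5).

### 3. Proof of Theorem 2

Write $m=d+1$. Because $3e/61<e^{-2}$, Eq. (3) implies

$$pT\le m/61\quad\Longrightarrow\quad\xi\le2\Lambda_1e^{-m}. \tag{B1}$$

Let $\ell=\ln(1/\epsilon)$ and $\mu=\lfloor1/(250p)\rfloor\ge8$. There are two cases.

*Case $\lceil\ell\rceil+3\le\mu$.* Use Eq. (5) with $m=\lceil\ell\rceil+3$ and $L=\lfloor\mu/m\rfloor$. Then $T\le2\mu m$, so Eq. (B1) applies and $\xi\le10e^{-m}\le\epsilon$. Since $L\ge\mu/2m$,

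$$\Lambda_1^2\le e^{\pi^2/2L}\le e^{\pi^2m/\mu}=e^{O(p\ell)}.$$

*Case $\lceil\ell\rceil+3>\mu$.* Here $\ell>\mu/2$, so $u=\lceil2\ell/\mu\rceil\le4\ell/\mu$. Let $f_0$ be the polynomial of Eq. (5) with $L=1$ and $d=\mu-1$, and take $f=M_{u-1}\circ f_0$.

This $f$ is odd, and $f-1$ vanishes at $z=1$ to order $m=u\mu$. Its degree is $T\le4\mu m$, so Eq. (B1) applies. The coefficient norm is submultiplicative, which gives

$$\Lambda_1\le2^u5^{2u-1}=50^u/5=e^{O(p\ell)}.$$

Since $50\le e^{\mu/2}$, we get $\xi\le(50e^{-\mu})^u\le e^{-u\mu/2}\le\epsilon$.

In both cases $T=O(\ell/p)$ and $\xi\le\epsilon\le p$. Theorem 1 then gives $1-F\le\epsilon$ and $P\ge(1-p)^2e^{-O(p\ell)}\ge\epsilon^{Cp}$.

## Appendix C: Noise in the phonon tree

We follow the model used for the estimates in Ref. [4]. Routing is ideal, phonons do not dephase, and excitations follow definite itineraries. If probe qubit $k=0,\dots,n$ is excited, its excitation spends time $2kt$ in waveguides and $\tau-2kt$ in transmons. The total transmon time $\theta_x$ is largest for the all-one input, where

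$$\sum_{k=0}^n(\tau-2kt)=(n+1)(3n-2)t=\theta.$$

The total waveguide time is then $n(n+1)t$.

Any decay lowers the excitation number and fails the final probe check. The no-decay amplitude $a_x$ is a known function of $x$, and its minimum is the $a$ of Eq. (6). In each active shot, the register applies a heralded filter of amplitude $a/a_x$, using one rotated ancilla. This makes the attenuation independent of the address.

Dephasing gives each transmon a white-noise frequency shift. Along the itinerary of $x$, the accumulated phase $\Phi_x$ is Gaussian with variance $2\theta_x/T_\phi$. Let the environment record the noise history. Then $e_x$ is $a\,s_xe^{i\Phi_x}$ times $e_\circ$ for each history, so

$$e_x=a\,s_x(\lambda e_\circ+\zeta),\qquad\lambda=e^{-\theta_x/T_\phi},\qquad\zeta\perp e_\circ,\qquad\|\zeta\|^2=\sigma_x^2=1-\lambda^2.$$

Thus $\langle e_\circ|\delta_x\rangle=\lambda-1$ and $\|\delta_x\|^2=2(1-\lambda)$, which gives Eq. (6). Equation (7) follows from $T\le2(d+1)$, $24e<66$ and $\Lambda\le\Lambda_1a^{-T}$. A single shot has infidelity $(1-\lambda)/2$ on $(|0\rangle+|x\rangle)/\sqrt2$.

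For three shots, expand $E+R_x$ in the mutually orthogonal products of $e_\circ$ and $\zeta$. The products with zero, one, two and three factors of $\zeta$ have coefficients $f(\lambda)$, $\sigma_x^2/2$, $-\lambda/2$ and $-1/2$. Therefore

$$\|R_x\|^2=[1-f(\lambda)]^2+\tfrac34\sigma_x^4+\tfrac14\sigma_x^6.$$

Moreover $1-f(\lambda)=(1-\lambda)^2(2+\lambda)/2\le\sigma_x^4$, and $\Lambda^{-2}=4\eta^3/(1+3\eta)^2$. This gives Eq. (8), with $P$ within a factor $(1\pm\max_x\|R_x\|)^2$ of $\Lambda^{-2}$.

## Appendix D: Upper bound on the heralding probability

### 1. Reduction to one memory cell

We use the polynomial method [21]. Purify the protocol and pad it to exactly $T$ calls. Choose the table uniformly at random, and in case (a) choose the $\vartheta_j$ independently and uniformly. The sign $s_j=(-1)^{D_j}$ and the noise of cell $j$ form one *block* of random variables. The $N$ blocks are independent.

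Let $v$ be the unnormalized workspace state for acceptance with input and output both $|0,0\rangle$. Define $u_j$ in the same way for input and output $|j,1\rangle$. These vectors have norm at most 1 whenever all the $z$'s have unit modulus. Each is a sum of terms containing at most one $z$ from each call.

The input $|0,0\rangle$ shows that $\mathbb E\|v\|^2\ge(1-\epsilon)P$. Next take the input $(|0,0\rangle|0\rangle+|j,1\rangle|1\rangle)/\sqrt2$, whose last qubit is a reference. The state $(|0,0\rangle|0\rangle-s_j|j,1\rangle|1\rangle)/\sqrt2$ is orthogonal to the ideal output, and the accepted component along it is $(v-s_ju_j)/2$. Hence $\mathbb E\|v-s_ju_j\|^2\le4\epsilon$.

Let $\mathbb E_j$ average over block $j$ alone. Every term of $v$ depends on at most $T$ blocks, so its orthogonal Efron–Stein decomposition [22] has components $v_J$ only for $|J|\le T$. It follows that

$$\sum_j\mathbb E\|v-\mathbb E_jv\|^2=\sum_J|J|\,\mathbb E\|v_J\|^2\le T.$$

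Choose $j$ whose term is at most $T/N\le\epsilon$, and put $\bar v=\mathbb E_jv$. Define $A=\|\bar v\|$ and $\nu^2=\mathbb E_j\|u_j-s_j\bar v\|^2$, which depend only on the other blocks. Orthogonality and the triangle inequality give

$$\mathbb EA^2\ge P-2\epsilon,\qquad\mathbb E\nu^2\le9\epsilon. \tag{D1}$$

### 2. Analytic bound

Fix the other blocks. We claim that

$$(1-\omega)^2A^2\le(e\nu^2/\omega^2)^\omega. \tag{D2}$$

We may assume $A>0$ and $e\nu^2<\omega^2$, since the claim is otherwise trivial.

Let $\mathbf y=(y_1,\dots,y_T)$ be the values of $z_j$ in the $T$ calls. Put

$$h(\mathbf y)=\langle\bar v|u_j\rangle/A,\qquad H(\mathbf y)=\tfrac12[h(\mathbf y)-h(-\mathbf y)].$$

The function $H$ is affine in each $y_i$. Reversing $s_j$ negates $\mathbf y$, so under the law of $\mathbf y$ given $s_j=+1$,

$$\mathbb E|H(\mathbf y)-A|^2\le\nu^2. \tag{D3}$$

The polynomial $\varphi(z)=H(z,\dots,z)$ vanishes at 0. It is bounded by 1 on the unit circle, and hence on the unit disk. With $\beta=1-\omega$, define

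$$G(z)=\frac{\beta\,[A-\varphi(z)]}{1-\beta^2A\,\varphi(z)}.$$

This is a Möbius transform of $\beta\varphi$. It is analytic on the closed disk, with $|G|\le1$, $G(0)=\beta A$ and $|G|\le|A-\varphi|/\omega$.

*Case (a).* By Eq. (D3), the mean of $|G|^2$ on the arc $|\arg z|\le p/2$ is at most $\nu^2/\omega^2$. This arc is a fraction $\omega$ of the circle. Subharmonicity of $\ln|G|$ and concavity of the logarithm give $\ln(\beta A)\le\omega\ln(\nu/\omega)$, which implies Eq. (D2).

*Case (b).* Now the $y_i$ are independent signs with mean $\lambda=1-p$. Since $H$ is affine in each variable,

$$\varphi(z)-A=\mathbb E\left[(H(\mathbf y)-A)\prod_i\Big(1+\frac{(z-\lambda)(y_i-\lambda)}{1-\lambda^2}\Big)\right].$$

The Cauchy–Schwarz inequality gives

$$|\varphi(z)-A|\le\nu\left(1+\frac{|z-\lambda|^2}{1-\lambda^2}\right)^{T/2}.$$

Substitute $z=(\lambda+w)/(1+\lambda w)$, which maps the disk to itself. On the circle $|w|=r=1/(2\sqrt T)$ we have $|z-\lambda|\le(1-\lambda^2)/\sqrt T$, and so $|G|\le\sqrt e\,\nu/\omega<1$.

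The point $z=0$ corresponds to $w=-\lambda$, and $r<\lambda<1$. Hadamard's three-circles theorem gives

$$\beta A\le(\sqrt e\,\nu/\omega)^{\ln\lambda/\ln r}.$$

The exponent is at least $2p/\ln(4T)=\omega$, which proves Eq. (D2).

### 3. Averaging

Average Eq. (D2) over the other blocks. Concavity of $y\mapsto y^\omega$, together with Eq. (D1) and $9e<25$, gives Eq. (9).

Finally, take case (a) with $p\le1/2000$ and $\epsilon\le p^8$. We have $(1-\omega)^{-2}\le16^\omega$ and $400\sqrt\epsilon/\omega^2\le1$, so the first term of Eq. (9) is at most $\epsilon^{\omega/2}$. The second is at most $2p^4\epsilon^{\omega/2}$. Since $1+2p^4\le\epsilon^{-\omega/4}$, we obtain $P\le\epsilon^{\omega/4}=\epsilon^{p/8\pi}$.

## Appendix E: Fault-tolerant query cost

Set $m=\lceil\ln(n/\epsilon)\rceil+3$ and $p=1/(122m)$. For a table $g$, use the logical query of Ref. [11] at diamond error $p$ as the shot, treating the bus as one more address bit. Each shot costs $\mathrm{poly}(n)\,m$ device calls and has strength $p$ by Appendix A.

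Apply Eq. (5) with $L=1$ and $d=m-1$. Then $T\le2m^2$, and Eq. (B1) gives $\xi\le10e^{-m}\le\epsilon/2n$ and $P\ge1/100$. On the input $|+\rangle^{\otimes n}|1\rangle$, an accepted run prepares

$$|\Psi_g\rangle=2^{-n/2}\sum_j(-1)^{g(j)}|j\rangle$$

to trace distance $\xi$. Repeating until acceptance costs an expected $\mathrm{poly}(n)\,m^3$ calls and does not touch the algorithm's state.

We then teleport as in Ref. [11]. Apply CNOT gates from the address register onto $|\Psi_g\rangle$ and measure the latter. The outcome $y$ is uniform, and the address acquires the phase $(-1)^{g(j\oplus y)}$. What remains is a query to $g'(j)=g(j)\oplus g(j\oplus y)$, which has lower degree than $g$ as a polynomial over $\mathbb F_2$.

After at most $n$ rounds the remaining table is constant, so the query is complete up to a global phase. The total diamond error is at most $2n\xi\le\epsilon$. Each round adds $\mathrm{poly}(n,m)$ expected logical gates and $2^n\mathrm{poly}(n,m)$ expected classical operations, which proves the corollary.

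## References

[1] V. Giovannetti, S. Lloyd, and L. Maccone, Phys. Rev. Lett. **100**, 160501 (2008).

[2] C. T. Hann, G. Lee, S. M. Girvin, and L. Jiang, PRX Quantum **2**, 020311 (2021).

[3] D. K. Weiss, S. Puri, and S. M. Girvin, PRX Quantum **5**, 020312 (2024).

[4] Z. Wang, H. Qiao, A. N. Cleland, and L. Jiang, Quantum random access memory with transmon-controlled phonon routing, arXiv:2411.00719.

[5] A. Singal and K. N. Smith, Heterogeneously error-corrected QRAMs, arXiv:2504.21687.

[6] S. Xu, C. T. Hann, N. Wiebe, S. M. Girvin, and Y. Ding, Error-corrected QRAM queries with one-fault-tolerant CSWAP gates, arXiv:2610.17185.

[7] N. Gisin, N. Linden, S. Massar, and S. Popescu, Phys. Rev. A **72**, 012338 (2005).

[8] G. Lee, C. T. Hann, S. Puri, S. M. Girvin, and L. Jiang, Error suppression for arbitrary-size black box quantum operations, arXiv:2210.10733.

[9] J. Miguel-Ramiro *et al.*, Superposed quantum error mitigation, arXiv:2304.08528.

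[10] R. Niwa *et al.*, Scaling-optimal purification of noisy qubit unitary channels, arXiv:2606.12394.

[11] A. M. Dalzell *et al.*, A distillation–teleportation protocol for fault-tolerant QRAM, arXiv:2505.20265.

[12] R. Shen and S. Choi, Oracle distillation, arXiv:2609.31596.

[13] K. Temme, S. Bravyi, and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017); Y. Li and S. C. Benjamin, Phys. Rev. X **7**, 021050 (2017).

[14] T. Giurgica-Tiron *et al.*, Digital zero noise extrapolation for quantum error mitigation, arXiv:2005.10921.

[15] W. Shi, N. K. Kundu, M. R. McKay, and R. Malaney, Error-mitigated quantum random access memory, arXiv:2403.06340.

[16] A. M. Childs and N. Wiebe, Quantum Inf. Comput. **12**, 901 (2012).

[17] A. Bärtschi and S. Eidenbenz, Deterministic preparation of Dicke states, arXiv:1904.07358.

[18] O. Regev and L. Schiff, Impossibility of a quantum speed-up with a faulty oracle, Proc. ICALP (2008).

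[19] R. Špalek, A dual polynomial for OR, arXiv:0803.4516.

[20] G. H. Low, V. Kliuchnikov, and N. Wiebe, Well-conditioned multiproduct Hamiltonian simulation, arXiv:1907.11679.

[21] R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, J. ACM **48**, 778 (2001).

[22] B. Efron and C. Stein, Ann. Stat. **9**, 586 (1981).
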